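\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.22in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\newcommand{\Nm}{\mathrm{N}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\id}{\mathfrak{d}}
\newcommand{\il}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The first invariant factor of CM elliptic curves]{The average of the first invariant factor of a CM elliptic curve, without zero-density estimates}
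\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with complex multiplication, and let $d_p$ be the first invariant factor of $E(\F_p)$. Freiberg and Pollack proved that $\sum_{p\le x} d_p \asymp x$. Their lower bound depends on a reworking of Weiss's form of Linnik's theorem for number fields. We give a short proof of their full result in which this machinery is replaced by Vaughan's identity, a count of lattice points in a disc, and the Siegel--Walfisz theorem. The same estimate, with one application of Brun's sieve, gives the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. At a prime $p$ of good reduction, $E(\F_p)$ is a product of two cyclic groups, of orders $d_p$ and $e_p$ with $d_p\mid e_p$. At the other primes we put $d_p=0$. Kowalski \cite{kowalski} asked how large $d_p$ is on average. When $E$ has complex multiplication (CM), he conjectured that $\sum_{p\le x}d_p$ is asymptotic to a positive multiple of $x$, and he proved that its order lies between $x\log\log x/\log x$ and $x\sqrt{\log x}$. Felix and Murty \cite{FM} improved the lower bound by a factor tending to infinity, and Kim \cite{kim} reduced the upper bound to $x\log\log x$. The true order was found by Freiberg and Pollack \cite{FP}.

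\begin{thm}[Freiberg--Pollack]\label{thm:main}
For every CM elliptic curve $E/\Q$, the estimate
\[ \sum_{p\le x} d_p \ll x \]
holds with an absolute implied constant. Once $x$ is large enough in terms of $E$, one also has
\[ \sum_{p\le x} d_p \gg_E x. \]
\end{thm}

The main difficulty is to produce primes of the CM field that are congruent to $1$ modulo an integer $q$ as large as a power of $x$. The Siegel--Walfisz theorem reaches only $q\le(\log x)^A$, and these moduli account for just $O_A(x\log\log x/\log x)$ of the sum. Huxley's Bombieri--Vinogradov theorem \cite{huxley} saves only powers of $\log x$, which is too little, because the modulus $q$ carries the weight $\phi(q)$. Freiberg and Pollack treat the moduli one at a time. They modify the proof of Weiss's Linnik-type theorem \cite{weiss} and then avoid the multiples of an exceptional modulus. One could now quote the Chebotarev theorem of Thorner and Zaman \cite{TZ} at this point, but either route rests on a log-free zero-density estimate for Hecke $L$-functions.

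In this paper we prove Theorem \ref{thm:main} with much less. We sum over $q$ first and collect the terms belonging to each primitive character $\chi$. In spite of the factor $\phi(q)$, the total weight of $\chi$ still decays as a power of its conductor. So, outside the Siegel--Walfisz range, it is enough to know that $\sum_\chi|\psi(x,\chi)|\ll x(\log x)^{C}$ for some constant $C$. As we only need moduli up to a small power of $x$, this can be proved from scratch, without even the large sieve. Apart from elementary estimates, we quote only the Siegel--Walfisz theorem for the CM field, Brun's upper bound sieve, and the classical description of the Frobenius endomorphism.

Several of the ideas are borrowed. The argument of \S\ref{sec:prelim} is a reduced form of Vaughan's proof of the Bombieri--Vinogradov theorem (\cite{vaughan}, \cite[Chapter 28]{davenport}), with the large sieve replaced by a Bessel-type inequality as in \cite{bombieri}. The description of $d_p$ by a congruence on Frobenius is taken from \cite{kowalski}. For the large values of $d_p$ we use the idea of \cite{FP} of writing Frobenius as $1+d\alpha$ and sieving in $d$. We carry it out without dyadic ranges or mean value theorems for multiplicative functions, and we need no Brun--Titchmarsh inequality.

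The estimate common to both bounds is proved in \S\ref{sec:prelim}. The upper bound is deduced in \S\ref{sec:upper} and the lower bound in \S\ref{sec:lower}.

\subsection*{Notation}
The curve $E$ has CM by an order $\Oo$ in the imaginary quadratic field $K$. The ring of integers is $\Oo_K=\Z+\Z\omega$, and it has $w\le 6$ units. Because $E$ is defined over $\Q$, the class number of $K$ is $1$. This leaves nine possibilities for $K$, so \emph{a constant depending only on $K$ is absolute}. Any other dependence is shown by a subscript.

Gothic letters denote nonzero ideals of $\Oo_K$, and $\Nm$ is the norm. We write $\mu$, $\Lambda$ and $\Phi$ for the M\"obius, von Mangoldt and Euler functions of $\Oo_K$. For $t\ge1$ we use freely the elementary bounds
\[ \sum_{\Nm\ia\le t}1\ll t,\qquad \sum_{\Nm\ia\le t}\frac1{\Nm\ia}\ll\log 2t,\qquad \sum_{\Nm\ia\le t}\Lambda(\ia)\ll t. \]

The letters $p$ and $\ell$ denote rational primes, and $\varpi$ always denotes an element of $\Oo_K$ whose norm is a rational prime. Each $p$ is the norm of at most $12$ elements. Let $g(\varpi)$ be the largest positive integer dividing $\varpi-1$ in $\Oo_K$. Then $g(\varpi)$ divides $\Nm\varpi-1$, and
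\begin{equation}\label{eq:g}
g(\varpi)=\sum_{\substack{q\ge1\\ \varpi\equiv1\bmod q}}\phi(q).
\end{equation}
Throughout, $x$ is large, and
\[ Q=x^{1/50},\qquad U=Q^{10},\qquad \theta(x;q)=\sum_{\substack{\Nm\varpi\le x\\ \varpi\equiv1\bmod q}}\log\Nm\varpi. \]

\section{Technical preliminaries for both bounds}\label{sec:prelim}

\subsection{Background on characters}
A \emph{character modulo $\mm$} will mean a character of $(\Oo_K/\mm)^\times$ that is trivial on $\Oo_K^\times$, extended by zero to $\Oo_K$. All ideals are principal, so it is also a completely multiplicative function on ideals. (These are the ray class characters of $K$.) Every character is induced by a unique primitive one.

For primitive $\chi$, let $f_\chi$ be the least positive integer in the conductor of $\chi$. The characters modulo a positive integer $q$ then correspond to the primitive $\chi$ with $f_\chi\mid q$. There are at most $\Phi(q)\le q^2$ of them, so at most $R^3$ primitive characters have $f_\chi\le R$. Put
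\[ \Xx=\{\chi\text{ primitive}: f_\chi\le Q\},\qquad \psi(x,\chi)=\sum_{\Nm\ia\le x}\Lambda(\ia)\chi(\ia), \]
so that $\#\Xx\le Q^3$. Let $\chi_0\in\Xx$ be the trivial character.

The next lemma is the Siegel--Walfisz theorem for $K$. It is due to Mitsui \cite{mitsui}, who states it in terms of residue classes; see also Goldstein \cite{goldstein}.

\begin{lem}\label{lem:SW}
Let $A>0$. If $\chi$ is primitive and $f_\chi\le(\log x)^A$, then
\[ \psi(x,\chi)=\mathbf 1_{\chi=\chi_0}\,x+O_A\big(x(\log x)^{-A}\big). \]
\end{lem}

\subsection{A mean value theorem}
For characters of larger conductor, the following bound is our only source of cancellation.

\begin{lem}\label{lem:disc}
If $\chi,\chi'\in\Xx$ are distinct and $t\ge1$, then
\[ \sum_{\Nm\ia\le t}\chi(\ia)\overline{\chi'(\ia)}\ll Q^2\sqrt t. \]
\end{lem}

\begin{proof}
The sum is $1/w$ times the sum of $\chi\overline{\chi'}$ over the points of $\Oo_K$ in the disc $|z|\le\sqrt t$. The function $\chi\overline{\chi'}$ is a nonprincipal character modulo the product of the two conductors. Hence it sums to zero over any complete residue system modulo $r=f_\chi f_{\chi'}\le Q^2$. Cut the lattice $\Z+\Z\omega$ into $r\times r$ blocks. The blocks contained in the disc contribute nothing. The other lattice points of the disc lie within $O(r)$ of its boundary, and there are $O(r\sqrt t)$ of them.
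\end{proof}

\begin{lem}\label{lem:bessel}
For any complex numbers $c(\ia)$ with $|c(\ia)|\le1$,
\[ \sum_{\chi\in\Xx}\bigg|\sum_{U<\Nm\ia\le x}\frac{c(\ia)\chi(\ia)}{\Nm\ia}\bigg|^2\ll(\log x)^2. \]
\end{lem}

\begin{proof}
All sums on $\ia$ here are over $U<\Nm\ia\le x$. The sum $\sum_\ia\chi(\ia)\overline{\chi'(\ia)}/\Nm\ia$ is $O(\log x)$ when $\chi=\chi'$. Otherwise it is $O(Q^2U^{-1/2})=O(Q^{-3})$, by Lemma \ref{lem:disc} and partial summation. Let $z_\chi$ be the inner sum in the statement, and put
\[ Z=\sum_{\chi\in\Xx}|z_\chi|^2=\sum_\ia\frac{c(\ia)}{\Nm\ia}\sum_{\chi\in\Xx}\overline{z_\chi}\,\chi(\ia). \]
Applying Cauchy--Schwarz and expanding the square,
\[ Z^2\ll\log x\sum_\ia\frac1{\Nm\ia}\Big|\sum_{\chi}\overline{z_\chi}\,\chi(\ia)\Big|^2
\ll\log x\,\bigg(Z\log x+Q^{-3}\Big(\sum_\chi|z_\chi|\Big)^2\bigg). \]
Since $(\sum_\chi|z_\chi|)^2\le Q^3Z$, this gives $Z^2\ll Z(\log x)^2$.
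\end{proof}

\begin{prop}\label{prop:mean}
We have $\displaystyle\sum_{\chi\in\Xx,\ \chi\ne\chi_0}|\psi(x,\chi)|\ll x(\log x)^4$.
\end{prop}

\begin{proof}
Define
\[ h(\ib)=\sum_{\ic\mid\ib,\ \Nm\ic>U}\Lambda(\ic)=\log\Nm\ib-\sum_{\ic\mid\ib,\ \Nm\ic\le U}\Lambda(\ic). \]
Then $0\le h(\ib)\le\log\Nm\ib$, and $h(\ib)=0$ when $\Nm\ib\le U$. M\"obius inversion gives Vaughan's identity in the form
\[ \psi(x,\chi)-\psi(U,\chi)=\sum_{\Nm(\ia\ib)\le x}\mu(\ia)h(\ib)\chi(\ia\ib)=S_1(\chi)+S_2(\chi), \]
where $S_1$ contains the terms with $\Nm\ia\le U$ and $S_2$ contains the rest. The terms $\psi(U,\chi)$ contribute $O(Q^3U)=O(x)$ in all.

Let $\chi\ne\chi_0$ and $t\le x$. By Lemma \ref{lem:disc} with $\chi'=\chi_0$ and partial summation,
\begin{align*}
\sum_{\Nm\ib\le t}h(\ib)\chi(\ib)
&=\sum_{\Nm\ib\le t}\chi(\ib)\log\Nm\ib-\sum_{\Nm\ic\le U}\Lambda(\ic)\chi(\ic)\sum_{\Nm\id\le t/\Nm\ic}\chi(\id)\\
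&\ll UQ^2\sqrt x\log x.
\end{align*}
Take $t=x/\Nm\ia$, and sum over the $O(U)$ ideals $\ia$ and over $\chi$. We find that
\[ \sum_{\chi\ne\chi_0}|S_1(\chi)|\ll U^2Q^5\sqrt x\log x=x\log x. \]

In $S_2$, both $\Nm\ia$ and $\Nm\ib$ lie in $(U,x]$. We separate these variables by Perron's integral \cite[Chapter 17]{davenport}: for $T>0$ and positive $y\ne1$,
\[ \mathbf 1_{y>1}=\frac1{2\pi i}\int_{1-iT}^{1+iT}y^s\,\frac{ds}s+O\Big(\frac y{T|\log y|}\Big). \]
Take $T=x^2$ and $y=x_1/\Nm(\ia\ib)$, where $x_1=\lfloor x\rfloor+\frac12$. Then $|\log y|\gg1/x$, so the error term is $O(1/\Nm(\ia\ib))$. Therefore
\[ S_2(\chi)=\frac1{2\pi i}\int_{1-ix^2}^{1+ix^2}M(s,\chi)H(s,\chi)\,x_1^s\,\frac{ds}s+O\big((\log x)^3\big), \]
where
\[ M(s,\chi)=\sum_{U<\Nm\ia\le x}\frac{\mu(\ia)\chi(\ia)}{(\Nm\ia)^s},\qquad
H(s,\chi)=\sum_{U<\Nm\ib\le x}\frac{h(\ib)\chi(\ib)}{(\Nm\ib)^s}. \]
On the line $\Re s=1$, Lemma \ref{lem:bessel} applies to $M$ and to $H/\log x$. By Cauchy--Schwarz, $\sum_{\chi\in\Xx}|M(s,\chi)H(s,\chi)|\ll(\log x)^3$ uniformly on that line. The integral of $|x_1^s/s|$ over our segment is $O(x\log x)$, and so $\sum_\chi|S_2(\chi)|\ll x(\log x)^4$.
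\end{proof}

\subsection{The sum over small moduli}
We can now prove the estimate that both halves of Theorem \ref{thm:main} require.

\begin{prop}\label{prop:key}
Let $m$ be a positive integer. If $x$ is large enough in terms of $m$, then
\[ \sum_{q\le Q,\ m\mid q}\phi(q)\,\theta(x;q)\asymp_m x\log x. \]
\end{prop}

\begin{proof}
By orthogonality, the number of generators of $\ia$ that are congruent to $1$ modulo $q$ is $\frac w{\Phi(q)}\sum_{\chi\bmod q}\chi(\ia)$. Multiply by $\Lambda(\ia)$ and sum over $\Nm\ia\le x$. For $q\le Q$ this gives
\[ \theta(x;q)=\frac w{\Phi(q)}\sum_{\chi\in\Xx,\ f_\chi\mid q}\psi(x,\chi)+O(\sqrt x\log x). \]
The error accounts for the ideals whose norm is not prime and for the prime ideals dividing $q$. The sum in the proposition is therefore
\begin{equation}\label{eq:expand}
\sum_{\chi\in\Xx}\lambda_\chi\psi(x,\chi)+O(x),\qquad\text{where}\quad
\lambda_\chi=w\sum_{\substack{q\le Q\\ m\mid q,\ f_\chi\mid q}}\frac{\phi(q)}{\Phi(q)}.
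\end{equation}
We have $\phi(q)^2\le\Phi(q)\le q^2$ and $\phi(ab)\ge\phi(a)\phi(b)$. Hence
\[ \lambda_\chi\le\frac w{\phi(f_\chi)}\sum_{k\le Q}\frac1{\phi(k)}\ll\frac{\log x}{\sqrt{f_\chi}},
\qquad
\lambda_{\chi_0}\ge\frac1{m^2}\sum_{k\le Q/m}\frac{\phi(k)}{k^2}\gg_m\log x. \]

By Proposition \ref{prop:mean}, the characters with $f_\chi>(\log x)^{10}$ contribute $O(x)$ to \eqref{eq:expand}. At most $(\log x)^{30}$ characters remain. By Lemma \ref{lem:SW} with $A=31$, they contribute $\lambda_{\chi_0}x+O(x)$. Since $\lambda_{\chi_0}\asymp_m\log x$, the proof is complete.
\end{proof}

\section{The upper bound in Theorem \ref{thm:main}}\label{sec:upper}

\subsection{Preliminaries}
For a prime $p$ of good reduction, let $E_p$ be the reduced curve and $\Fr_p$ its Frobenius endomorphism. If $p\nmid d$, then $d$ divides $d_p$ exactly when $\Fr_p-1$ kills $E_p[d]$. Multiplication by $d$ is separable, so by \cite[Corollary III.4.11]{AEC},
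\begin{equation}\label{eq:frob}
d\mid d_p\iff\Fr_p-1\in d\,\End(E_p)\qquad(p\nmid d).
\end{equation}
The curve $E_p$ is ordinary if and only if $p$ splits in $K$. In that case $\Oo\subseteq\End(E_p)\subseteq\Oo_K$, and $\Fr_p$ is an element of norm $p$ \cite[Chapter 13, \S4]{lang}.

\begin{lem}\label{lem:up}
If $d_p>2$, then $d_p\le g(\varpi)$ for some $\varpi$ of norm $p$.
\end{lem}

\begin{proof}
The $p$-torsion of $E_p$ is cyclic, so $p\nmid d_p$. The Weil pairing then gives $d_p\mid p-1$, and in particular $p\ge5$. If $E_p$ were supersingular, $d_p$ would also divide $\#E(\F_p)=p+1$, which is impossible for $d_p>2$. So $E_p$ is ordinary, and by \eqref{eq:frob} we may take $\varpi=\Fr_p$.
\end{proof}

We use Brun's sieve in the following standard form \cite[Theorem 2.2]{HR}.

\begin{lem}\label{lem:sieve}
Let $2\le z\le T$. For each prime $\ell\le z$, choose $\rho(\ell)\le2$ residue classes modulo $\ell$. The number of positive integers up to $T$ lying in none of the chosen classes is $\ll T\exp\big(-\sum_{\ell\le z}\rho(\ell)/\ell\big)$.
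\end{lem}

\subsection{Proof of the upper bound}
Since $d_p<p$, we may assume that $x$ exceeds a large absolute constant. By Lemma \ref{lem:up}, it suffices to show that $\sum_{\Nm\varpi\le x}g(\varpi)\ll x$.

First consider the terms with $g(\varpi)\le Q$. We bound those with $\Nm\varpi\le\sqrt x$ trivially and apply \eqref{eq:g} to the others. By Proposition \ref{prop:key} with $m=1$, the total is at most
\[ 12Q\sqrt x+\frac2{\log x}\sum_{q\le Q}\phi(q)\theta(x;q)\ll x. \]

In each remaining term, write $\varpi=1+d\alpha$, with $d=g(\varpi)>Q$ and $\alpha=X+Y\omega\in\Oo_K$. Here $Y\ne0$, since no rational integer has prime norm. Also $\Nm\alpha\le4x$ and
\[ Q<d\le T_\alpha:=2\sqrt{x/\Nm\alpha}. \]
We fix $\alpha$ and sieve for $d$. Let $\ell\le Q$ split in $K$. As $\Nm\varpi>d>Q$, neither prime ideal $\il$ above $\ell$ divides $1+d\alpha$. Since $\Oo_K/\il=\Z/\ell\Z$, each such $\il$ not dividing $\alpha$ excludes one class of $d$ modulo $\ell$. If both ideals exclude the same class $d_0$, then $\ell$ divides $(1+d_0X)+d_0Y\omega$, which forces $\ell\mid Y$. So the number of excluded classes satisfies
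\[ \rho(\ell)\ge2-\#\{\il\mid\ell:\ \il\mid\alpha\}-\mathbf 1_{\ell\mid Y}. \]
We exclude nothing at the other primes. By Mertens' theorem for progressions, the sum of $2/\ell$ over the split primes $\ell\le Q$ is $\log\log x+O(1)$. Lemma \ref{lem:sieve} with $z=Q$ now bounds the number of $d$ by
\[ \ll\frac{T_\alpha}{\log x}\prod_{\il\mid\alpha}\Big(1+\frac1{\Nm\il}\Big)\prod_{\ell\mid Y}\Big(1+\frac1\ell\Big)
\le\frac{T_\alpha}{\log x}\sum_{\ia\mid\alpha}\sum_{k\mid Y}\frac1{k\,\Nm\ia}. \]
Each $d$ is at most $T_\alpha$, and $T_\alpha^2=4x/\Nm\alpha$. Summing on $\alpha$, we obtain
\begin{equation}\label{eq:large}
\sum_{\substack{\Nm\varpi\le x\\ g(\varpi)>Q}}g(\varpi)\ll\frac x{\log x}\sum_{k\ge1}\sum_{\ia}\frac{V(k,\ia)}{k\,\Nm\ia},
\qquad V(k,\ia):=\sum_{\substack{\Nm\alpha\le4x,\ Y\ne0\\ \ia\mid\alpha,\ k\mid Y}}\frac1{\Nm\alpha}.
\end{equation}

Dropping the condition $k\mid Y$ gives $V(k,\ia)\ll(\log x)/\Nm\ia$. Dropping instead the condition $\ia\mid\alpha$, and using $\Nm\alpha\asymp X^2+Y^2$, gives
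\[ V(k,\ia)\ll\sum_{\substack{0<Y\ll\sqrt x\\ k\mid Y}}\ \sum_{X\in\Z}\frac1{X^2+Y^2}
\ll\sum_{\substack{0<Y\ll\sqrt x\\ k\mid Y}}\frac1Y\ll\frac{\log x}k. \]
The geometric mean of these bounds is $(k\,\Nm\ia)^{-1/2}\log x$. Hence \eqref{eq:large} is
\[ \ll x\sum_{k\ge1}k^{-3/2}\sum_\ia(\Nm\ia)^{-3/2}\ll x. \]
Every constant in this argument depends only on $K$, and so is absolute. \qed

\section{The lower bound in Theorem \ref{thm:main}}\label{sec:lower}

We need a converse to Lemma \ref{lem:up}. By Deuring's theorem, there is a Hecke character $\xi$ of $K$, of conductor $\ff$ say, with two properties. First, $\xi(\beta\Oo_K)=\beta$ whenever $\beta\equiv1\pmod\ff$. Second, if $p$ is a prime of good reduction that splits as $\pp\overline\pp$, then $\Fr_p$ has trace $\xi(\pp)+\overline{\xi(\pp)}$. For $\Oo=\Oo_K$, see \cite[Chapter II, \S\S9--10]{ATAEC}. The general case follows because $E$ is isogenous over $K$ to a curve with CM by $\Oo_K$ \cite[\S5]{rubin}, and isogenies preserve good reduction and traces of Frobenius.

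\begin{lem}\label{lem:down}
There is a positive integer $m$, depending only on $E$, such that $d_p\ge g(\varpi)/m$ whenever $\varpi\equiv1\pmod m$ and $p=\Nm\varpi$.
\end{lem}

\begin{proof}
Choose $m$ divisible by $\ff$, by the index $[\Oo_K:\Oo]$, and by every prime that is bad for $E$ or ramified in $K$. Since $p\equiv1\pmod m$, the prime $p$ is good and unramified. Being a norm, it splits. By Deuring's theorem, $\Fr_p$ has the same trace and norm as $\varpi$, so it equals $\varpi$ or $\overline\varpi$. Put $d=g(\varpi)/m$, a positive integer less than $p$. Then $\Fr_p-1\in dm\Oo_K\subseteq d\Oo$, and \eqref{eq:frob} gives $d\mid d_p$.
\end{proof}

With this $m$, we apply in turn Lemma \ref{lem:down}, the identity \eqref{eq:g}, and Proposition \ref{prop:key}. For all $x$ large enough in terms of $E$,
\[ 12m\sum_{p\le x}d_p\ \ge\sum_{\substack{\Nm\varpi\le x\\ \varpi\equiv1\bmod m}}g(\varpi)\ \ge\ \frac1{\log x}\sum_{q\le Q,\ m\mid q}\phi(q)\theta(x;q)\ \gg_E\ x. \]
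This finishes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The constant in Lemma \ref{lem:SW} is ineffective. This does not matter for Theorem \ref{thm:main}, but it is easily avoided. Fix $B\ge1$. By the classical zero-free region and the Landau--Page theorem (see \cite[Theorems 5.13 and 5.35]{IK} and \cite[Theorem 1.9]{weiss}), Lemma \ref{lem:SW} holds with an effective constant depending on $A$ and $B$, except for at most one character $\chi_1$, which has $f_{\chi_1}>B$. That character contributes $\ll\lambda_{\chi_1}x\ll B^{-1/2}x\log x$ to \eqref{eq:expand}. If $B$ is large in terms of $m$, this is less than half of the main term.
\end{remark}

\end{document}
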